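\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ze}{\mathbf{0}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}

\title{A characterization of Ruelle's probability cascades\\ by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Read backwards in time, the Bolthausen--Sznitman coalescent is Ruelle's cascade, a fragmentation with instantaneous dislocation measure $t^{-1}PD(t,-t)$. We prove that this example is essentially unique. We first find all pairs of exchangeable partitions related by an independent fragmentation in one direction and an independent coagulation in the other. It follows that, up to time changes and degenerate cases, Ruelle's is the only fragmentation mechanism whose reversal is an exchangeable coalescent, homogeneous or not. We then let the evolution of a fragment depend arbitrarily on its mass, asking only that it have no fixed splitting times. A homogeneous exchangeable coalescent started from singletons reverses into such a fragmentation if and only if it is a $\Lambda$-coalescent with $\Lambda=c\,du+c'\delta_1$. The last section shows that this fails if fixed splitting times are allowed.
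\end{abstract}

\bigskip
\noindent{\bf A.M.S. Classification.} 60 J 25, 60 G 09.

\section{Introduction}

Bolthausen and Sznitman \cite{BS} obtained their coalescent by reversing time in the probability cascades of Ruelle \cite{Ru}. Pitman \cite{Pi99} explained this through a duality between coagulation and fragmentation of Poisson--Dirichlet partitions, which makes the cascade a time-inhomogeneous fragmentation; see also \cite{BP}. Basdevant \cite{Ba} identified its infinitesimal mechanism: there is no erosion, and the dislocation measure at time $t$ is $t^{-1}PD(t,-t)$. Related results are due to Marchal \cite{Ma}. Further dualities are known, but they use other operators. The additive coalescent \cite{AP} has mass-dependent merger rates, the fragmentations of Bertoin and Goldschmidt \cite{BG} and of Dong, Goldschmidt and Martin \cite{DGM} split one size-biased block, and the extensions of Ho, James and Lau \cite{HJL} and of James \cite{Ja} use dependent or coupled operators. The lack of a general result saying when a coalescent reverses into a fragmentation is pointed out in \cite[Section 7]{Be05} and in \cite{DGM}.

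Our aim is to give such a result for exchangeable coalescents. It turns Basdevant's description of one process into a classification. We show that the only non-degenerate coagulation-fragmentation dualities are Pitman's and their extension to Dirichlet partitions (Theorem \ref{static}). Consequently, \emph{every} non-degenerate fragmentation whose reversal is an exchangeable coalescent has no erosion and has dislocation measure $t^{-1}PD(t,-t)$ after a time change (Theorem \ref{dynamic}). No differentiability in time is assumed. These two statements are algebraic, and rest on a reduction to Kerov's characterization of the Ewens--Pitman formula \cite{Ke}.

They leave out the fragmentations in which the rates depend on the mass, such as the self-similar ones. Our main result, Theorem \ref{main}, covers these. If, at one single time, the blocks of a homogeneous exchangeable coalescent have conditionally independent histories, each with a law that depends only on the block and has no fixed jump times, then the coalescent is that of Bolthausen and Sznitman, up to its speed and a possible total collapse. The initial partition may have any law with an unbounded number of blocks. The condition on fixed times cannot be removed: there is a $\Lambda$-coalescent in which the mass of a block encodes the times of all its past mergers (Theorem \ref{counter}). All our statements concern partition-valued processes. We do not treat the case where the coalescent is inhomogeneous and the fragmentation is also mass-dependent.

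Section \ref{prel} collects the known facts that we use. Section \ref{indep} deals with mass-independent fragmentations and Section \ref{dep} with the general case. The counterexample occupies Section \ref{ex}.

\section{Preliminaries}\label{prel}

\subsection{Exchangeable partitions}

We refer to \cite{Be06,Pi06} for this material. The blocks of a partition $\pi$ of $\N$ are numbered in the order of their least elements. Their number is $\#\pi$, and $\pi_{|n}$ is the restriction of $\pi$ to $\{1,\dots,n\}$. We write $\ze$ for a partition into singletons, $\un$ for the partition with one block, and $|B|$ for the asymptotic frequency, or mass, of a set $B$.

The law of an exchangeable partition is given by its exchangeable partition probability function (EPPF) $p$. This is a symmetric function of the block sizes, with $p(1)=1$, which obeys the addition rule
$$p(n_1,\dots,n_k)=\sum_{i=1}^kp(n_1,\dots,n_i+1,\dots,n_k)+p(n_1,\dots,n_k,1).$$
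By Kingman's paint-box theorem, each block is a singleton or has positive mass. The same theorem shows that $p(2)>0$ implies $p(n)>0$ for all $n$, that $p(2,1)>0$ implies $p(n,1)>0$ for all $n$, and that $p(2,1)=0$ only if the partition is a.s. $\ze$ or $\un$.

The kernel $p\text{-FRAG}(\pi,\cdot)$ splits the blocks of $\pi$ by independent partitions with EPPF $p$. The partition $\mathrm{COAG}(\pi,\pi')$ is obtained by merging the blocks of $\pi$ whose numbers lie in the same block of $\pi'$, and $p\text{-COAG}(\pi,\cdot)$ is its law when $\pi'$ has EPPF $p$.

Put $[x]_n=x(x+1)\cdots(x+n-1)$. An $(\alpha,\theta)$-partition has EPPF
$$p_{\alpha,\theta}(n_1,\dots,n_k)=\frac{\prod_{i=1}^{k-1}(\theta+i\alpha)}{[1+\theta]_{n-1}}\prod_{i=1}^k[1-\alpha]_{n_i-1},\qquad n=n_1+\dots+n_k.$$
Here either $0\le\alpha<1$ and $\theta>-\alpha$, or $\alpha<0$ and $\theta=-K\alpha$ with $K\ge2$ an integer. The parameters are determined by $p(2)$ and $p(3)$. The boundary cases $\theta=-\alpha$ and $\alpha=1$ give $\un$ and $\ze$.

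Let $\Pi$ be an $(\alpha,\theta)$-partition with $0<\alpha<1$ and $\theta>-\alpha$. Then $n^{-\alpha}\#\Pi_{|n}$ converges a.s. to a variable, the $\alpha$-diversity, with a positive density on $]0,\infty[$. Given the first block, the other blocks form an $(\alpha,\theta+\alpha)$-partition of its complement \cite[Chapter 3]{Pi06}.

\subsection{Ruelle's fragmentation}

As in \cite{Ba}, an \emph{exchangeable fragmentation} is a Markov process $(\Pi(t),t\in[0,1[)$ with exchangeable initial law, continuous in probability, whose transition kernels have the form $f_{s,t}$-FRAG. Ruelle's fragmentation starts from $\un$ and has $f_{s,t}=p_{t,-s}$. Let $PD(t,-t)$ be the measure on mass-partitions obtained by giving a first term $x$ the density $tx^{-t}(1-x)^{-1}$, dividing the remaining mass $1-x$ as in a $(t,0)$-partition, and ranking.

\begin{theo}[Basdevant \cite{Ba}]\label{basd}
Ruelle's fragmentation has no erosion, and its dislocation measure at time $t$ is $t^{-1}PD(t,-t)$.
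\end{theo}

\subsection{Exchangeable coalescents}\label{coal}

A homogeneous \emph{exchangeable coalescent} \cite{Sc,Be06} has the form $\Pi(r)=\mathrm{COAG}(\Pi(0),\Pi^0(r))$, $r\ge0$. Here $\Pi^0$ is a standard coalescent, that is one started from $\ze$, and is independent of $\Pi(0)$. When $\#\Pi(s)=\infty$, we define $\Pi^s$ by
$$\Pi(s+r)=\mathrm{COAG}(\Pi(s),\Pi^s(r)).$$
It is a copy of $\Pi^0$, independent of $\mathcal F_s=\sigma(\Pi(r),r\le s)$.

If distinct mergers never occur simultaneously, $\Pi$ is a $\Lambda$-coalescent for a finite measure $\Lambda$ on $[0,1]$ \cite{Pi99}. Among $b$ blocks, any given $k$ then merge at rate
$$\lambda_{b,k}=\int u^{k-2}(1-u)^{b-k}\Lambda(du).$$
Let $\lambda_b=\sum_{k=2}^b\binom bk\lambda_{b,k}$ be the total rate, and $\mu_j=\int(1-u)^j\Lambda(du)$. A jump on $b+1$ blocks is invisible on the first $b$ exactly when the last block merges with one other. Hence
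\begin{equation}\label{diff}
\lambda_{b+1}-\lambda_b=b\,\mu_{b-1}.
\end{equation}
We shall use the following facts, where $\varrho(du)=u^{-2}\Lambda(du)$.
\begin{itemize}
\item[(C1)] If $\Lambda(\{1\})=0$, then either a.s. $\#\Pi^0(r)<\infty$ for all $r>0$, or a.s. $\#\Pi^0(r)=\infty$ for all $r$ \cite[Proposition 23]{Pi99}. Kingman's coalescent, $\Lambda=c\delta_0$, is of the first kind.
\item[(C2)] If $\Lambda(\{0\})=0$, the coalescent can be built from a Poisson measure with intensity $dr\,\varrho(du)$. At an atom $(r,u)$, each block takes part in the merger independently with probability $u$ \cite{Pi99}.
\item[(C3)] Let $\Lambda(\{0\})=0$. Select each block of $\Pi^0(s)$ independently with probability $y$. The mass of the union of the selected blocks has the law of $Z^y_s$, where $Z=Z^y$ is the $[0,1]$-valued solution of
$$Z_s=y+\int_{]0,s]\times]0,1]\times[0,1]}u\,(1_{\{v\le Z_{r-}\}}-Z_{r-})\,\tilde M(dr,du,dv),$$
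and $\tilde M$ is a compensated Poisson measure with intensity $dr\,\varrho(du)\,dv$ \cite{BL,DL}.
\item[(C4)] The Bolthausen--Sznitman coalescent is the case $\Lambda(du)=du$. If $F$ is Ruelle's fragmentation, $(F(e^{-r}),r>0)$ is a version of the standard one \cite{BS,Pi99}.
\end{itemize}

\section{Fragmentations whose reversal is a coalescent}\label{indep}

\subsection{Classification of the dualities}

\begin{defi}
A pair $(\Pi,\Gamma)$ of exchangeable partitions of $\N$ is \emph{dual} if there are EPPFs $f$ and $c$ such that $\Pi$ has law $f\text{-FRAG}(\Gamma,\cdot)$ given $\Gamma$, and $\Gamma$ has law $c\text{-COAG}(\Pi,\cdot)$ given $\Pi$. It is \emph{degenerate} if $\Gamma=\un$ a.s., or $\Pi=\ze$ a.s., or $\Pi=\Gamma$ a.s., or $\Pi,\Gamma\in\{\ze,\un\}$ a.s.
\end{defi}

Let $p$ and $q$ be the EPPFs of $\Pi$ and $\Gamma$. Following \cite{Pi99}, we compute the law of $(\Pi_{|n},\Gamma_{|n})$ in two ways. Duality amounts to
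\begin{equation}\label{dual}
p(m^1,\dots,m^k)\,c(b_1,\dots,b_k)=q(n_1,\dots,n_k)\prod_{i=1}^kf(m^i)
\end{equation}
for all finite sequences $m^1,\dots,m^k$ of positive integers, where $m^i$ has length $b_i$ and sum $n_i$.

\begin{theo}\label{static}
The non-degenerate dual pairs are exactly those given by
$$p=p_{\alpha,\theta},\qquad q=p_{\beta,\theta},\qquad f=p_{\alpha,-\beta},$$
\begin{equation}\label{cform}
c(b_1,\dots,b_k)=\frac{\prod_{i=1}^{k-1}(\theta+i\beta)}{\prod_{i=1}^{b-1}(\theta+i\alpha)}\prod_{i=1}^k\prod_{j=1}^{b_i-1}(j\alpha-\beta),\qquad b=b_1+\dots+b_k,
\end{equation}
where $0\le\alpha<1$, $\beta<\alpha$, and either $\beta\ge0$ and $\theta>-\beta$, or $\beta<0$ and $\theta=-K\beta$ with $K\ge2$ an integer.
\end{theo}

For $\alpha>0$, formula (\ref{cform}) is $p_{\beta/\alpha,\theta/\alpha}$. For $\alpha=0$, it is the EPPF of a uniform colouring with $K$ colours. That these functions satisfy (\ref{dual}) is seen by substitution; for $\beta\geq0$ this is Pitman's duality \cite[Theorem 12]{Pi99}. For the converse we need a result of Kerov \cite{Ke} (see also \cite{GP}), whose short proof we recall.

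\begin{lem}\label{kerov}
Let $u,v,w$ be positive sequences with $w(1)=1$. If $u(b)v(n)^{-1}\prod_{i=1}^bw(m_i)$, with $n=\sum m_i$, is an EPPF, then it is $p_{\alpha,\theta}$ with $0\le\alpha<1$ and $\theta>-\alpha$. Moreover $\alpha$ depends only on $w$.
\end{lem}

\noindent Proof. With $\rho(j)=w(j+1)/w(j)$, the addition rule reads
$$v(n+1)/v(n)=\textstyle\sum_i\rho(m_i)+u(b+1)/u(b).$$
The case $b=2$ shows that $\rho(j)=Aj+B$ for some $A,B$. So $v(n+1)/v(n)-An=Bb+u(b+1)/u(b)$ for all $b\le n$, and both sides equal a constant $\Theta$. Since $Aj+B>0$ and $\Theta-Bb>0$ for all $j,b\ge1$, we have $B\le0$ and $A+B>0$. The ratios of $u$, $v$ and $w$ give the result with $\alpha=-B/A$ and $\theta=\Theta/A$. $\Box$

\medskip
\noindent Proof of Theorem \ref{static}. Consider a non-degenerate dual pair. By (\ref{dual}) and exchangeability, the three numbers
$$p(2)=q(2)f(2),\qquad p(1,1)c(1,1)=q(1,1),\qquad p(1,1)c(2)=q(2)f(1,1)$$
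are positive. Hence $c(1,1)$, $f(1,1)$ and all the $p(n),q(n),f(n),c(n)$ are positive. For a sequence $m$ of length $b$ and sum $n$, and an integer $a\geq1$, equation (\ref{dual}) gives
\begin{equation}\label{two}
p(m)c(b)=q(n)f(m),\qquad p(m,a)c(b,1)=q(n,a)f(m)f(a).
\end{equation}
If $f(2,1)=0$, these yield $p(2,1)=q(2,1)=0$, which is degenerate. So $f(n,1)>0$ for all $n$.

Put $g(m)=f(m)/f(n)$ and $\gamma(b)=c(b,1)/c(b+1)$. Compare the second equation of (\ref{two}) for $m$ and for the one-term sequence $(n)$, then eliminate $p$ with the first. We get
\begin{equation}\label{rec}
\gamma(b)\,g(m,a)=\gamma(1)\,g(n,a)\,g(m).
\end{equation}
Taking all terms equal to $1$ shows by induction that $g(1,\dots,1)>0$ and $\gamma(b)>0$ for all $b$. Now take $b=2$ in (\ref{rec}). As $g$ is symmetric,
$$g(i+j,1)\,g(i,j)=g(i,j+1)\,g(j,1).$$
Define $w(1)=1$ and $w(n+1)=w(n)/g(n,1)$. Induction on $j$ gives $g(i,j)=w(i)w(j)/w(i+j)$. Induction on $b$ in (\ref{rec}) then gives $g(m)=u(b)\prod_iw(m_i)/w(n)$ for a positive sequence $u$.

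By this and (\ref{two}), Lemma \ref{kerov} applies to both $f$ and $p$, with the same $w$. So $p=p_{\alpha,\theta}$ and $f=p_{\alpha,-\beta}$, with $0\le\alpha<1$ and $\beta<\alpha$. Equation (\ref{dual}) with all $b_i=1$ now shows that
$$q(n_1,\dots,n_k)=\frac{U(k)}{[1+\theta]_{n-1}}\prod_{i=1}^k[1-\beta]_{n_i-1}$$
for a sequence $U$ with $U(1)=1$. The addition rule gives $U(k+1)=(\theta+k\beta)U(k)$, so $q=p_{\beta,\theta}$. The stated range of $(\beta,\theta)$ is forced by $U\ge0$ and $U(2)>0$. Finally $p$ is positive, so (\ref{dual}) determines $c$. $\Box$

\subsection{Instantaneous erosion coefficient and dislocation measure}

\begin{theo}\label{dynamic}
Let $(\Pi(t),t\in[0,1[)$ be an exchangeable fragmentation such that, for all $s<t$, the law of $\Pi(s)$ given $\Pi(t)$ is $c_{s,t}\text{-COAG}(\Pi(t),\cdot)$ for some EPPF $c_{s,t}$. Suppose that $\Pi$ is not constant in time and is not confined to $\{\ze,\un\}$.

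Then there are $\theta>-1$ and a continuous nondecreasing function $a$, with values in $[\max(0,-\theta),1]$, such that $\Pi(t)$ is an $(a(t),\theta)$-partition and $f_{s,t}=p_{a(t),-a(s)}$ whenever $a(s)<1$. In particular there is no erosion, and blocks dislocate with intensity
$$PD(a(t),-a(t))\,\frac{da(t)}{a(t)}.$$
Conversely, every such pair $(a,\theta)$ defines a fragmentation whose backward kernels are coagulations.
\end{theo}

\noindent Proof. Let $e(t)$ be the probability that $1$ and $2$ are in the same block of $\Pi(t)$. The function $e$ is continuous and nonincreasing, and $e(s)=e(t)$ implies $\Pi(s)=\Pi(t)$ a.s. So $e$ is not constant on the interval $J=\{t:0<e(t)<1\}$. Outside $J$, $\Pi(t)$ is $\un$ or $\ze$.

Let $s<t$ in $J$ with $e(s)>e(t)$. The pair $(\Pi(t),\Pi(s))$ is dual. Either both partitions lie in $\{\ze,\un\}$ a.s., or the pair is as in Theorem \ref{static} and neither does. If the first alternative held for one pair, it would hold throughout $J$, which is excluded.

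Hence, for $t\in J$, $\Pi(t)$ is an $(a(t),\theta)$-partition with $\theta$ independent of $t$, and $f_{s,t}$ is as stated. We have $a(t)=1-(1+\theta)e(t)$, which we take as the definition of $a$ outside $J$. Theorem \ref{static} gives $a(t)\ge0$ when $t\in J$ and $e(t)<e(0)$, hence for all $t$ by continuity. The formulas for the laws and the kernels remain true when $e(s)=1$ or $e(t)=0$.

The kernels are therefore those of Ruelle's fragmentation run with the clock $a$, and Theorem \ref{basd} gives the erosion and the dislocation intensity. The converse follows from (\ref{dual}), the boundary cases being trivial. $\Box$

\section{Fragmentations depending on the mass}\label{dep}

\subsection{The branching property}

From now on $\Pi$ is a homogeneous exchangeable coalescent and time runs in the direction of the mergers. Fix $T>0$. The \emph{history} of a block $B$ of $\Pi(T)$ is the restriction to $B$ of the path $(\Pi(r),0\le r\le T)$.

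\begin{defi}
We say that $\Pi$ \emph{branches at time $T$} if there is a probability kernel $\kappa$ such that, given $\Pi(T)$, the histories of the blocks are independent and that of $B$ has law $\kappa(B,\cdot)$. It \emph{branches continuously} if moreover, a.s. for each block $B$ and all $i,j\in B$, the merger time of $i$ and $j$ has no atom in $]0,T]$ under $\kappa(B,\cdot)$.
\end{defi}

The first condition is the branching property of the reversed process, with arbitrary dependence on time and on the block, in particular on its mass. The second says that the fragmentation started from a given block is continuous in probability.

\begin{theo}\label{main}
Suppose that $\PP(\#\Pi(0)\ge n)>0$ for all $n$. If $\Pi$ branches continuously at some time $T>0$, then it is a $\Lambda$-coalescent with
$$\Lambda(du)=c\,du+c'\delta_1(du),\qquad c,c'\ge0.$$
Conversely, these coalescents, started from $\ze$, branch continuously at every time. If $c>0$, then in the time scale $t=e^{-cr}$ every block other than $\N$ has no erosion and has dislocation measure $t^{-1}PD(t,-t)$.
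\end{theo}

The converse is immediate. The atom $c'\delta_1$ sends the process to $\un$ at an independent exponential time. On $\{\Pi(T)\ne\un\}$ this has not happened, so (C4) and Theorem \ref{basd} apply. On $\{\Pi(T)=\un\}$ there is only one history. If this event has positive probability, conditioning on it creates no atoms.

For the direct part, we first show that the total merger rate is bounded or almost linear. We deduce that two nearly simultaneous mergers occur in either order with equal probability. This leaves a one-parameter family of Beta measures, which we compare with the uniform one.

\subsection{First reductions}

Suppose that $\Pi^0_{|4}$ jumps from $\ze$ to $\{\{1,2\},\{3,4\}\}$ at a positive rate. Then, with positive probability, two pairs of integers in different blocks of $\Pi(T)$ merge at the same positive time. This is impossible for conditionally independent times without atoms. So there are no simultaneous mergers, and $\Pi$ is a $\Lambda$-coalescent.

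Removing the atom of $\Lambda$ at $1$ multiplies the law of the path on $\{\Pi(T)\ne\un\}$ by a constant. It thus preserves the hypothesis, after a change of $\kappa(\N,\cdot)$. We may therefore assume that $\Lambda(\{1\})=0$ and $\Lambda\ne0$, so that $\lambda_{b,2}>0$ for all $b$. We must show that $\Lambda$ is uniform.

\begin{lem}\label{kink}
Let $\tau>0$. Suppose that, for each $b\ge4$, the merger times of $\{1,2\}$ and of $\{3,4\}$ in $\Pi^0$ are independent given $\Pi^0_{|b}(\tau)=\{\{1,2\},\{3,4\},\{5\},\dots,\{b\}\}$. Then $\Lambda(du)=c\,du$.
\end{lem}

\noindent Proof. The conditional density of the two times on $[0,\tau]^2$ is proportional to
$$\exp\Big(-\tfrac12(\lambda_b-\lambda_{b-2})(r_1+r_2)+\tfrac12(\lambda_b-2\lambda_{b-1}+\lambda_{b-2})|r_1-r_2|\Big).$$
It factorizes only if $\lambda_b-2\lambda_{b-1}+\lambda_{b-2}=0$. By (\ref{diff}), $\mu_j=c/(j+1)$ for all $j\ge1$. So $(1-u)\Lambda(du)$ and $c(1-u)du$ have the same moments. $\Box$

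\medskip
Given $\Pi(T)$, conditioning on $\mathcal F_s$ amounts to conditioning each history on its own restriction to $[0,s]$. This preserves their independence.

Suppose that $\#\Pi(T/4)<\infty$ a.s. This number is unbounded and binary mergers have positive rates, so $\PP(\#\Pi(T/2)=b)>0$ for every $b$. Conditioning on $\mathcal F_{T/2}$ and $\Pi(T)$ gives the hypothesis of Lemma \ref{kink} with $\tau=T/2$, and we are done.

Otherwise, by (C1), $\Pi^0$ stays infinite and $\PP(\#\Pi(0)=\infty)>0$. The event $\{\#\Pi(0)=\infty\}$ is then a.s. equal to $\{\#\Pi(T)=\infty\}$, so we may condition on it. \emph{We assume from now on that $\Pi$ has infinitely many blocks at all times.}

Let $B_1$ be the first block of $\Pi(T)$ and $H$ its history. For $0\le s\le T$, let $Y_s$ be the mass of the first block of $\Pi^s(T-s)$. Let $H_s$ be the history of that block under $\Pi^s$, relabelled by the increasing bijection onto $\N$; it is trivial if $Y_s=0$. Note that $H_s$ is a function of $(B_1,H)$.

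\begin{lem}\label{reduce}
Suppose that $\Pi$ branches at time $T$, and let $0\le s<T$. There is a kernel $\kappa_s$ such that, given $\Pi^s(T-s)$, the histories of the blocks under $\Pi^s$ are independent, and the relabelled history of an infinite block $A$ has law $\kappa_s(|A|,\cdot)$. Moreover, on $\{Y_s>0\}$, $\kappa_s(Y_s,\cdot)$ is a.s. a function of $(B_1,H)$.
\end{lem}

\noindent Proof. Condition on $\mathcal F_s\vee\sigma(\Pi(T))=\mathcal F_s\vee\sigma(\Pi^s(T-s))$. The histories stay independent. Let $A$ be the block of $\Pi^s(T-s)$ containing a given integer. The conditional law of its relabelled history is a function of the corresponding block of $\Pi(T)$ and of the history of that block on $[0,s]$. It is therefore measurable with respect to $\mathcal F_s\vee\sigma(A)$. As $\Pi^s$ is independent of $\mathcal F_s$, it is also the conditional law given $\Pi^s(T-s)$ alone. Integrating over the past shows that it is a function $\psi(A)$.

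Take for $A$ the block containing $1$, and let $i\ge2$. If the transposition of $i$ and $i+1$ changes $A$, it is increasing on $A$ and so preserves the relabelled history. By exchangeability, $\psi(A)$ is a.s. invariant under these transpositions. By the theorems of de Finetti and Hewitt--Savage, it is a function $\kappa_s(|A|,\cdot)$. A block with least element $i$ is brought back to this case by the cycle $i\mapsto1\mapsto2\mapsto\dots\mapsto i$, which is increasing on it. $\Box$

\subsection{Growth of the total merger rate}

This is the only remaining step that uses the absence of fixed times.

\begin{prop}\label{growth}
Either $(\lambda_n)$ is bounded, or $\lambda_n=n^{1+o(1)}$.
\end{prop}

Let $p_\tau$ be the EPPF of $\Pi^0(\tau)$. We start with the estimate
\begin{equation}\label{incr}
\EE[(Y_s-Y_{s'})^2]\le\lambda_3(s'-s),\qquad 0\le s<s'\le T.
\end{equation}
To prove it, fix $i\ge2$ and condition on $\Pi^s(s'-s)$. The expectation of $Y_{s'}$ on the event that $i$ is in the first block of $\Pi^s(T-s)$ is then either $\EE[Y_{s'}]$ or $\EE[Y_{s'}^2]$. Averaging over $i$ gives $\EE[Y_sY_{s'}]\ge\EE[Y_{s'}^2]$. So the left side of (\ref{incr}) is at most $p_{T-s}(3)-p_{T-s'}(3)\le\lambda_3(s'-s)$.

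The next lemma says that, if the proposition fails, the mass of a block can be read from the rate of the small mergers in its history.

\begin{lem}\label{read}
Suppose that $\lambda_n\to\infty$ and that $\log\lambda_n/\log n$ does not tend to $1$. Then, for each $s<T$, $Y_s$ is a.s. a function of $H_s$.
\end{lem}

\noindent Proof. The statement only involves $\Pi^s$, so we take $s=0$. By (\ref{diff}), $\lambda_n$ increases and $\lambda_n/\binom n2$ is nonincreasing. Thus the piecewise linear function $L$ with $L(\log n)=\log\lambda_n$ is nondecreasing and Lipschitz. Put $\varphi(z)=L(z)-z$.

When there are $b$ blocks, the number $k$ of blocks in the next merger satisfies
$$\EE[k(k-1)]=b(b-1)\Lambda([0,1])/\lambda_b=o(b^2).$$
Given $k$, these blocks are chosen uniformly. So, as $n\to\infty$, any fixed number of first mergers of $\Pi^0_{|n}$ involve, with probability tending to one, only singletons and $o(n)$ of them. They occur at rates equivalent to $\lambda_n$.

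Fix $a>0$ and $j\geq1$, and put $h=j/\lambda_m$ and $n=\lfloor am\rfloor$. The ratio $h\lambda_n/j$ stays between two positive constants depending only on $a$. By the above, as $m\to\infty$, the law of the number of non-singleton blocks of $\Pi^0_{|n}(h)$ is at vanishing total variation distance from the Poisson law with mean $h\lambda_n$.

Let $D(n)$ count those blocks which lie in the first block of $\Pi^0(T)$. Given $\Pi^0(h)$ and $Y_h$, each block not containing $1$ does so independently with probability $Y_h$. Also $Y_h\to Y_0$ in probability, by (\ref{incr}). Hence
$$D(\lfloor am\rfloor)/(h\lambda_{\lfloor am\rfloor})\longrightarrow Y_0$$
in probability, when $m\to\infty$ and then $j\to\infty$.

On $\{Y_0>0\}$, put $V=-\log Y_0$ and let $N_m\sim m/Y_0$ be the $m$-th element of the first block. Since $D(n)$ is nondecreasing in $n$ and $L$ is Lipschitz, we may bracket $N_m/m$ by the points of a fine grid of values of $a$. We obtain, in the same sense,
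\begin{equation}\label{stat}
\log D(N_m)-\log(hm)-\varphi(\log m+V)\longrightarrow0 .
\end{equation}
The point is that $D(N_m)$ is a function of $H_0$: it is the number of non-singleton blocks of $H_0(h)_{|m}$.

On $\{Y_0>0\}$, which is determined by $H_0$, let $V'$ be a copy of $V$ conditionally independent of $V$ given $H_0$. By (\ref{stat}) and the Lipschitz property, $\varphi(z+V)-\varphi(z+V')\to0$ in probability as $z\to\infty$.

If the lemma fails, there is an event $G$ of positive probability on which $V$ and $V'$ are bounded and $V>V'$. By dominated convergence, $\EE[\varphi(z+V)-\varphi(z+V');G]\to0$. Integration over $z\in[1,z_0]$ gives
$$\varphi(z_0)\,\EE[V-V';G]+O(1)=o(z_0).$$
So $\varphi(z_0)=o(z_0)$, that is $\log\lambda_n/\log n\to1$. This is a contradiction. $\Box$

\medskip
\noindent Proof of Proposition \ref{growth}. Suppose that it fails. By Lemma \ref{read}, each $Y_s$ is measurable with respect to $\mathcal H=\sigma(\Pi(T),H)$, up to null sets. Let $E$ be the event $\Pi^0_{|3}(T)=\{\{1\},\{2,3\}\}$, and let $R$ be the merger time of $2$ and $3$ in $\Pi^0$. On $E$, $R$ is the merger time of two integers in a block of $\Pi(T)$ other than $B_1$. Since $\Pi$ branches continuously, the measure $\PP(E,R\in\cdot\mid\mathcal H)$ has a.s. no atom.

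Divide $]0,T]$ into $N$ intervals $I=\,]s,s']$ of length $h=T/N$. Put $\Delta_I=Y_{s'}-Y_s$ and $w_I=\PP(E,R\in I\mid\mathcal H)$, and let
$$\Sigma_N=\sum_I\EE[\Delta_I;E,R\in I]=\EE\sum_I\Delta_Iw_I .$$
By the Cauchy--Schwarz inequality and (\ref{incr}),
$$\Sigma_N^2\le\lambda_3T\,\EE[\max_Iw_I]\longrightarrow0.$$

We now compute $\Sigma_N$ directly. By exchangeability, the factor $Y_s$ may be replaced by the indicator that $4$ is in the first block of $\Pi^s(T-s)$. The factor $Y_{s'}$ may be replaced by the indicator that $3$ is in the first block of $\Pi^{s'}(T-s')$. Thus, uniformly in $I$,
\begin{align*}
\EE[Y_{s'};E,R\in I]&=e^{-\lambda_3s}\,h\lambda_{3,2}\,p_{T-s'}(2,1)+O(h^2),\\
\EE[Y_{s};E,R\in I]&=e^{-\lambda_3s}\,h\lambda_{4,2}\,p_{T-s'}(2,1)+O(h^2).
\end{align*}
As $\lambda_{3,2}-\lambda_{4,2}=\lambda_{4,3}$, we get
$$\Sigma_N\longrightarrow\lambda_{4,3}\int_0^Te^{-\lambda_3s}p_{T-s}(2,1)\,ds.$$
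This is positive, because $\Lambda$ charges $]0,1[$ by (C1). We have a contradiction. $\Box$

\medskip
In both cases of the proposition $\Lambda(\{0\})=0$, since $\lambda_n\ge\binom n2\Lambda(\{0\})$. By Lemma \ref{reduce} with $s=0$, the standard coalescent $\Pi^0$ itself branches at time $T$. \emph{We take $\Pi=\Pi^0$ for the rest of the section.}

\subsection{The order of two mergers}

\begin{prop}\label{beta}
We have $\Lambda(du)=c(1-u)^{\gamma-1}du$ for some $c,\gamma>0$.
\end{prop}

The proof needs a uniform absolute continuity property of the process in (C3). We obtain it by the one-step approximation method of Fournier and Printems \cite{FP}.

\begin{lem}\label{ac}
Suppose that $\lambda_n=n^{1+o(1)}$, and let $s>0$ and $0<\eta<1/2$. Then
$$\omega_{s,\eta}(\eps):=\sup\{\PP(Z_s^y\in A):\ \eta\le y\le1-\eta,\ \Leb(A)\le\eps\}$$
tends to $0$ as $\eps\to0$.
\end{lem}

\noindent Proof. We have $\lambda_n=\int\PP(\mathrm{Bin}(n,u)\ge2)\,\varrho(du)$. This gives, for an absolute constant $c_0>0$ and all $n\ge2$ and $\eps>0$,
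$$c_0\,\varrho([1/n,1])\le\lambda_n\le n^2\Lambda([0,\eps])+\varrho([\eps,1]).$$
The first inequality yields $\varrho([\eps,1])\le\eps^{-1-o(1)}$, so $\int u^p\varrho(du)<\infty$ for all $p>1$. The second, with $n=\lceil\eps^{-1-\zeta}\rceil$ and $\zeta>0$ arbitrarily small, then yields $\Lambda([0,\eps])\ge\eps^{1+o(1)}$.

Let $0<\delta<s$ and $1<p<2$. Put $z=Z_{s-\delta}$ and
$$\bar Z=z+\int_{\{s-\delta<r\le s\}}u\,(1_{\{v\le z\}}-z)\,\tilde M(dr,du,dv).$$
The constants $C$ below do not depend on $y$ or $\delta$. For predictable $g$, the Burkholder--Davis--Gundy inequality gives $\EE|\int g\,d\tilde M|^p\le C\,\EE\int|g|^p\,dr\,\varrho(du)\,dv$. Hence $\EE|Z_r-z|\le C\delta^{1/p}$ for $r\in[s-\delta,s]$. Since
$$\int_0^1|1_{\{v\le z'\}}-1_{\{v\le z\}}-(z'-z)|^p\,dv\le2|z'-z|,$$
a second application gives $\EE|Z_s-\bar Z|\le C\delta^{1/p+1/p^2}$.

Put $\chi(z)=z(1-z)$. By the exponential formula, and since $1-\cos x\ge x^2/3$ on $[-1,1]$,
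$$\big|\EE[e^{i\xi\bar Z}\mid z]\big|\le\exp\big(-\tfrac13\delta\,\chi(z)\,\xi^2\Lambda([0,1/|\xi|])\big).$$
Using $\chi^3e^{-a\chi}\le Ca^{-3}$, we obtain
$$\big|\EE[\chi(Z_s)^3e^{i\xi Z_s}]\big|\le C\Big(\delta^{1/p}+|\xi|\,\delta^{1/p+1/p^2}+\big(\delta\,\xi^2\Lambda([0,1/|\xi|])\big)^{-3}\Big).$$
Take $\delta=|\xi|^{-4/5}$ and $p$ close to $1$. For large $|\xi|$ the right side is $O(|\xi|^{-0.55})$. So the measure $\chi(x)^3\,\PP(Z_s^y\in dx)$ has a density bounded in $L^2$, uniformly in $y$. Consequently
$$\EE[\chi(Z^y_s)^3;Z_s^y\in A]\le C\,\Leb(A)^{1/2}.$$

It remains to control the boundary. The union in (C3) is an exchangeable random set. It is a.s. nonempty with nonempty complement, because $\#\Pi(s)=\infty$. So $0<Z^y_s<1$ a.s. for $0<y<1$. The law of $Z_s^y$ increases stochastically with $y$, so these laws are tight in $]0,1[$ for $y\in[\eta,1-\eta]$. $\Box$

\medskip
\noindent Proof of Proposition \ref{beta}. It is enough to show that
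\begin{equation}\label{comm}
\lambda_{b,3}\,\lambda_{b-2,2}=\lambda_{b,2}\,\lambda_{b-1,3}\qquad\text{for all }b\ge5.
\end{equation}
Indeed, with $j=b-4$ this reads $(\mu_{j+1}-\mu_{j+2})\mu_j=\mu_{j+2}(\mu_j-\mu_{j+1})$. So $1/\mu_j$ is an affine function of $j\ge1$. As $\mu_j\to0$, we get $\mu_j=c/(j+\gamma)$ with $c>0$ and $\gamma>-1$. Hence $(1-u)\Lambda(du)=c(1-u)^\gamma du$, and $\gamma>0$ because $\Lambda$ is finite.

Fix $b\ge5$ and put $\pi=\{\{1,2,3\},\{4,5\},\{6\},\dots,\{b\}\}$. Let $E$ be the event that $\Pi_{|b}(T)=\pi$ and that $1,2,3$ merge in a single step. On $E$, let $R_1$ be the time of this step and $R_2$ the merger time of $4$ and $5$.

\medskip
\emph{First case: $(\lambda_n)$ is bounded.} Then $\varrho$ has finite total mass $\lambda_\infty$, and $\Pi$ jumps at the times of a Poisson process independent of its jump chain. Let $G$ be the event that $\Pi_{|b}(T)=\pi$ and $\Pi$ jumps exactly twice in $[0,T]$. Equivalently, $\Pi_{|b}(T)=\pi$, there are exactly two infinite blocks at time $T$, and each of their histories has exactly one jump.

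So $R_1$ and $R_2$ are independent given $G$ and $\Pi(T)$. Their conditional density is constant on each of the triangles $\{r_1<r_2\}$ and $\{r_1>r_2\}$, and such a density factorizes only if the two constants agree. Hence $\PP(G,R_1<R_2)=\PP(G,R_1>R_2)$. These probabilities are the two sides of (\ref{comm}) multiplied by $e^{-\lambda_\infty T}T^2/2$.

\medskip
\emph{Second case: $\lambda_n=n^{1+o(1)}$.} Let $x_1,x_2$ be the masses of the blocks of $\Pi(T)$ containing $1$ and $4$. By Lemma \ref{reduce}, there are sub-probability kernels $F_1,F_2$ such that
\begin{equation}\label{prod}
\PP(E,R_1\in dr_1,R_2\in dr_2\mid\Pi(T))=1_{\{\Pi_{|b}(T)=\pi\}}F_1(x_1,dr_1)F_2(x_2,dr_2).
\end{equation}

For $0<s<T$, let $y_1,y_2$ be the masses of the blocks of $\Pi^s(T-s)$ containing $1$ and $4$. Condition on the path $\Pi^s_{|b}$ and on $y_i$. The integers larger than $b$ then belong to the corresponding block independently with probability $y_i$, and independently of $\Pi(s)$. If $\eta\le y_i\le1-\eta$, the conditional law of this block is thus at most $\eta^{-b}$ times the Bernoulli$(y_i)$ product law. By (C3), on $\{\eta\le y_i\le1-\eta\}$,
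\begin{equation}\label{dom}
\PP\big(x_i\in A,\ \Pi_{|b}(s)=\ze\ \big|\ \Pi^s_{|b},\,y_i\big)\le\eta^{-b}\,\omega_{s,\eta}(\Leb(A)).
\end{equation}

On $E\cap\{R_1,R_2>s\}$ we have $0<y_i<1$ a.s., and $R_i$ is a function of $\Pi^s_{|b}$ with an absolutely continuous law. By (\ref{dom}), the law of $(x_i,R_i)$ on this event is absolutely continuous. Letting $s\to0$, the same holds on $E$. In (\ref{prod}) we may therefore replace $F_i(x,dr)$ by its absolutely continuous part $f_i(x,r)dr$, with $f_i$ jointly measurable.

By Fubini's theorem we can fix $s\in\,]0,T[$ which is a Lebesgue point of $f_1(x,\cdot)$ and $f_2(x,\cdot)$ for almost every $x$. Let $h=1/N\to0$, and put $I=\,]s,s+h]$ and $I'=\,]s+h,s+2h]$. Define
$$Q_h^+=h^{-2}\PP(\,\cdot\,;E,R_1\in I,R_2\in I'),\qquad Q_h^-=h^{-2}\PP(\,\cdot\,;E,R_1\in I',R_2\in I).$$
Their total masses converge to the two sides of (\ref{comm}), multiplied by the same factor $e^{-\lambda_bs-\lambda_{b-3}(T-s)}$. We show that the two limits are equal.

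We first check that the $y_i$ stay away from $0$ and $1$. For $n>b$,
\begin{equation}\label{tight}
\limsup_{h\to0}\int(1-y_i)^{n-b}\,dQ_h^\pm\le\iint\big(1-u(1-u')\big)^{n-b}\Lambda(du)\Lambda(du').
\end{equation}
Indeed, the integral on the left is the $Q_h^\pm$-measure of the event that none of $b+1,\dots,n$ belongs to the block of $\Pi^s(T-s)$ defining $y_i$. The paths of $\Pi^s_{|n}$ with three or more jumps in $[0,2h]$ contribute $O(h)$. For the other paths we use (C2). The parameter $u$ of the merger at time $R_i$ and the parameter $u'$ of the other merger have intensity at most $\Lambda(du)\Lambda(du')$. Each of $b+1,\dots,n$ independently takes part in the merger at time $R_i$, and not in the other, with probability $u(1-u')$. This proves (\ref{tight}).

The right side of (\ref{tight}) tends to $0$ as $n\to\infty$, since $\Lambda(\{0,1\})=0$. As $y_1+y_2\le1$, it follows that
$$\lim_{\eta\to0}\ \limsup_{h\to0}\ Q_h^\pm(y_i\notin[\eta,1-\eta])=0.$$
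The event defining $Q_h^\pm$ is the intersection of $\{\Pi_{|b}(s)=\ze\}$ with an event of $\Pi^s_{|b}$ of probability $O(h^2)$. So (\ref{dom}) and Lemma \ref{ac} give
\begin{equation}\label{ui}
\lim_{\eps\to0}\ \sup_{\Leb(A)\le\eps}\ \limsup_{h\to0}\ Q_h^\pm(x_i\in A)=0 .
\end{equation}

By Egorov's theorem, there is a set $A\subset\,]0,1[$ of measure at most $\eps$ with the following property: outside $A$, the $f_i(x,s)$ are bounded, and the averages of $f_i(x,\cdot)$ over $I$ and over $I'$ converge to $f_i(x,s)$ uniformly in $x$. By (\ref{prod}), both $Q_h^+(x_1,x_2\notin A)$ and $Q_h^-(x_1,x_2\notin A)$ tend to
$$\EE\big[f_1(x_1,s)f_2(x_2,s);\ \Pi_{|b}(T)=\pi,\ x_1,x_2\notin A\big].$$
Letting $\eps\to0$ and using (\ref{ui}), we obtain (\ref{comm}). $\Box$

\subsection{Comparison with Ruelle's cascade}

We finish the proof of Theorem \ref{main}. After rescaling time, $\Lambda(du)=(1-u)^{\gamma-1}du$. Two Poisson laws are equivalent when their intensities are equivalent and at finite Hellinger distance \cite{Ta}. Here
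$$\int_0^1\big(1-(1-u)^{(\gamma-1)/2}\big)^2u^{-2}\,du<\infty .$$
By (C2), the law $\PP$ of $\Pi$ on $[0,T]$ is therefore equivalent to the law $\PP^*$ of the standard Bolthausen--Sznitman coalescent.

Put $s=T/2$, $\alpha=e^{-s}$ and $\beta=e^{-T}$, and work under $\PP^*$. By (C4), $\Pi(T)$ is a $(\beta,0)$-partition whose blocks have independent histories, and each block is split at time $s$ by an $(\alpha,-\beta)$-partition. Let $S_1$ be the $\alpha$-diversity of the partition induced on $B_1$; it is a function of $(B_1,H)$. Given $(B_1,H)$, the restriction of $\Pi(T)$ to the complement of $B_1$ is a $(\beta,\beta)$-partition. By Theorem \ref{static}, the restriction of $\Pi(s)$ is then an $(\alpha,\beta)$-partition. Its $\alpha$-diversity $S_2$ is independent of $(B_1,H)$ and has a positive density on $]0,\infty[$.

Now $Y_s$ is the limiting proportion of the blocks of $\Pi_{|n}(s)$ that lie in $B_1$. So
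$$Y_s=\frac{|B_1|^\alpha S_1}{|B_1|^\alpha S_1+(1-|B_1|)^\alpha S_2}.$$
Under $\PP^*$, the conditional law of $Y_s$ given $(B_1,H)$ is thus equivalent to Lebesgue measure on $]0,1[$.

By Lemma \ref{reduce}, $\kappa_s(Y_s,\cdot)$ is a function of $(B_1,H)$ almost surely under $\PP$, hence also under $\PP^*$. It follows that $\kappa_s(y,\cdot)$ is the same for almost every $y$, and so $\kappa_s(Y_s,\cdot)$ is $\PP$-a.s. constant. Lemma \ref{reduce} now shows that, under $\PP$, $H_s$ is independent of the pair formed by $\Pi^s(T-s)$ and the histories of its other blocks. The hypothesis of Lemma \ref{kink} holds with $\tau=T-s$, so $\Lambda$ is uniform. $\Box$

\section{A coalescent that branches at fixed times}\label{ex}

We show that the word ``continuously'' cannot be removed from Theorem \ref{main}.

\begin{theo}\label{counter}
There is a sequence $(u_j)$ in $]0,1[$ such that the standard $\Lambda$-coalescent with $\Lambda=\sum_ju_j^2\delta_{u_j}$ branches at every time $T>0$. The law of the relabelled history of a block depends only on its mass.
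\end{theo}

\noindent Proof. We choose the $u_j$ recursively, algebraically independent over $\mathbb Q$, and put $v_j=1-u_j$. Let $\mathcal Q_j$ be the finite set of polynomials in $j$ variables with degree at most $j^2$ and coefficients in $\{-1,0,1\}$. Their values at $(v_1,\dots,v_j)$ are distinct. Let $g_j\in\,]0,1]$ be a lower bound for the gaps between these values, nonincreasing in $j$. We require $u_{j+1}<2^{-j-1}g_j$.

\medskip
\emph{The genealogy.} Let $\mathcal N$ consist of independent Poisson processes of rate one, one for each level $j\ge1$. An atom $e$ of level $j$ has a time $t_e$ and the parameter $u_e=u_j$. Put
$$S(r)=\prod_{t_e\le r}(1-u_e)>0,\qquad d_e=u_e\,S(t_e-).$$
Call \emph{nodes} the atoms and the integers, the latter being placed at time $0$. Each node $a$ tosses, for each later atom $e$, an independent coin with success probability $u_e$. Since $\sum u_j<\infty$, it has finitely many successes in bounded time. Its parent is its first success. Given $\mathcal N$, the parents are independent, and that of $a$ is $e$ with probability $d_e/S(t_a)$ for $t_e>t_a$.

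Keeping the nodes up to time $r$ gives a forest. By (C2), the partition $\Pi(r)$ that its trees induce on the integers is the standard $\Lambda$-coalescent. Fix $T$. An infinite block of $\Pi(T)$ corresponds to a tree with a nonempty set $A$ of atoms, and its mass is $x=\sum_{e\in A}d_e$.

Let $\mathcal G$ be generated by $\mathcal N$ and the partition of the nodes into trees at time $T$. Given $\mathcal G$ and the parents of all other nodes, a node which is not the last of its tree chooses its parent among the later atoms of its tree, with probabilities proportional to $d_e$. This law is $\mathcal G$-measurable, so the choices are independent given $\mathcal G$. Hence the histories of the blocks are independent given $\mathcal G$, and the law of a relabelled history depends only on the measure
$$m_A=\sum_{e\in A}d_e\,\delta_{t_e}.$$
It remains to recover $m_A$ from $x$ by a fixed measurable rule.

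\medskip
\emph{Decoding the mass.} Fix $j$ and list the atoms of level at most $j$ in time order as $e_1,e_2,\dots$ Put $M_n=\prod_{l\le n}(1-u_{e_l})$, a monomial of degree $n$ in $v_1,\dots,v_j$. Let
$$x_j=\sum_{n:\,e_n\in A}(M_{n-1}-M_n),$$
and let $\eps_j$ be the sum of the $u_e$ over the atoms of level larger than $j$ in $[0,T]$. The latter atoms contribute at most $\eps_j$ to $\sum_{t_e\le T}d_e$. Deleting them changes each remaining $d_{e_n}$ into $M_{n-1}-M_n$, with total change at most $\eps_j$. So $|x-x_j|\le2\eps_j$, and the same bound holds for partial sums.

We have $\EE[\eps_j]\le T2^{-j}g_j$, so $\eps_j/g_j\to0$ a.s. Also, a.s. for every $r>0$, the number of atoms of level at most $j$ in $[0,r]$ is equivalent to $jr$. For large $j$, the polynomial $x_j$ thus belongs to $\mathcal Q_j$, and it is the element of $\mathcal Q_j$ whose value is closest to $x$.

The coefficient of $M_n$ in $x_j$ is $1_{\{e_{n+1}\in A\}}-1_{\{e_n\in A\}}$, the second term being absent for $n=0$. So the polynomial determines the set $\{n:e_n\in A\}$. For $r>0$, let $n$ be the least integer with $n\ge jr$ and $e_n\notin A$. The terms of $x_j$ of degree less than $n$ add up to
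\begin{equation}\label{partial}
\sum_{l<n:\,e_l\in A}(M_{l-1}-M_l).
\end{equation}
Given $\mathcal N$, the atoms in $[0,T]$ are roots independently, each with probability at least $S(T)$. Since $A$ contains only one root, the times of the atoms outside $A$ are dense. Therefore $t_{e_n}\to r$ as $j\to\infty$, and (\ref{partial}) converges to $m_A([0,r])$ whenever $m_A(\{r\})=0$. This recovers $m_A$ from $x$, simultaneously for all infinite blocks. $\Box$

\begin{thebibliography}{99}
\bibitem{AP} D. Aldous and J. Pitman. The standard additive coalescent. \emph{Ann. Probab.} 26, 1998.
\bibitem{Ba} A.-L. Basdevant. Ruelle's probability cascades seen as a fragmentation process. arXiv:math/0501088, 2005.
\bibitem{Be05} J. Bertoin. Different aspects of a model for random fragmentation processes. arXiv:math/0502132, 2005.
\bibitem{Be06} J. Bertoin. \emph{Random Fragmentation and Coagulation Processes}. Cambridge University Press, 2006.
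\bibitem{BG} J. Bertoin and C. Goldschmidt. Dual random fragmentation and coagulation and an application to the genealogy of Yule processes. arXiv:math/0408128, 2004.
\bibitem{BL} J. Bertoin and J.-F. Le Gall. Stochastic flows associated to coalescent processes II: Stochastic differential equations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41, 2005.
\bibitem{BP} J. Bertoin and J. Pitman. Two coalescents derived from the ranges of stable subordinators. \emph{Electron. J. Probab.} 5, 2000.
\bibitem{BS} E. Bolthausen and A.-S. Sznitman. On Ruelle's probability cascades and an abstract cavity method. \emph{Comm. Math. Phys.} 197, 1998.
\bibitem{DL} D. A. Dawson and Z. Li. Stochastic equations, flows and measure-valued processes. \emph{Ann. Probab.} 40, 2012.
\bibitem{DGM} R. Dong, C. Goldschmidt and J. B. Martin. Coagulation--fragmentation duality, Poisson--Dirichlet distributions and random recursive trees. \emph{Ann. Appl. Probab.} 16, 2006.
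\bibitem{FP} N. Fournier and J. Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16, 2010.
\bibitem{GP} A. Gnedin and J. Pitman. Exchangeable Gibbs partitions and Stirling triangles. \emph{J. Math. Sci.} 138, 2006.
\bibitem{HJL} M.-W. Ho, L. F. James and J. W. Lau. Inverse clustering of Gibbs partitions via independent fragmentation and dual dependent coagulation operators. \emph{J. Appl. Probab.}, 2025. arXiv:2211.11223.
\bibitem{Ja} L. F. James. Coagulation-fragmentation duality of infinitely exchangeable partitions from coupled mixed Poisson species sampling models. arXiv:2508.18668, 2025.
\bibitem{Ke} S. Kerov. Coherent random allocations, and the Ewens--Pitman formula. \emph{J. Math. Sci.} 138, 2006.
\bibitem{Ma} P. Marchal. Nested regenerative sets and their associated fragmentation process. In \emph{Mathematics and Computer Science III}. Birkh\"auser, 2004.
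\bibitem{Pi99} J. Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27, 1999.
\bibitem{Pi06} J. Pitman. \emph{Combinatorial Stochastic Processes}. Lecture Notes in Math. 1875. Springer, 2006.
\bibitem{Ru} D. Ruelle. A mathematical reformulation of Derrida's REM and GREM. \emph{Comm. Math. Phys.} 108, 1987.
\bibitem{Sc} J. Schweinsberg. Coalescents with simultaneous multiple collisions. \emph{Electron. J. Probab.} 5, 2000.
\bibitem{Ta} Y. Takahashi. Absolute continuity of Poisson random fields. \emph{Publ. Res. Inst. Math. Sci.} 26, 1990.
\end{thebibliography}

\end{document}
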